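\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\db}{\bar\partial}
\newcommand{\Gr}{\mathsf G}
\newcommand{\dd}{\mathfrak d}

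\begin{document}

\title[A spectral formula for the enclosed volume]{A spectral formula for the enclosed volume of constant mean curvature surfaces in the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the area and the enclosed volume of a compact CMC surface in $\mathbb S^3$ from a single convergent series, summed over the points where the associated family of flat connections meets a theta divisor. For mean convex Alexandrov embedded surfaces the series gives the volume as a real number, whereas the Chern-Simons holonomy used by Hitchin and by Heller, Heller and Traizet determines it only modulo $2\pi^2$. We also compute the volume from an arbitrary meromorphic DPW potential with apparent singularities, in terms of residues and a finite determinant, and apply this to Lawson-type surfaces.
\end{abstract}

\maketitle

\section{Introduction}

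Area and enclosed volume are the two functionals behind the notion of a constant mean curvature (CMC) surface, and for compact surfaces of higher genus neither is easy to compute. A CMC surface $f\colon\Sigma\to\mathbb S^3$ is encoded by its associated family $\nabla^\lambda$ of flat connections, which is trivial at two Sym points $\lambda_1$ and $\lambda_2=e^{i\theta}\lambda_1$ on the unit circle. In practice this family is known only up to gauge, for instance through a DPW potential \cite{DPW}. One therefore looks for gauge invariant expressions for the area $\mathcal A$, the Willmore energy $\mathcal W$ and the enclosed volume $\mathcal V$.

Hitchin \cite{Hi} related the Wess-Zumino term of a harmonic map to the holonomy of the Chern-Simons line bundle. Heller, Heller and Traizet \cite[Theorem 2]{HHT} extended this to CMC surfaces: along the loop $\gamma$ which $[\nabla^\lambda]$ traces between the Sym points,
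\begin{equation}\label{eq:HHT}
\Hol(\mathcal D,\gamma)=\exp\left(\tfrac{i}{4\pi}(\theta-\sin\theta)\,\mathcal W-\tfrac i\pi\mathcal V\right).
\end{equation}
Their later paper \cite{HHTp} treats periodic surfaces in $\R^3$. Formula \eqref{eq:HHT} leaves two problems. First, it determines $\mathcal V$ only modulo $2\pi^2$, while the volume of an Alexandrov embedded surface is a real number and can be arbitrarily large. Second, the holonomy has to be evaluated. In \cite[Theorem 3]{HHT} this is done for DPW potentials with simple poles and regularizing gauges of a special form, provided that the potentials at the Sym points differ by a constant gauge.

This paper addresses both problems. Let $E_\lambda$, $\lambda\in\C$, be the holomorphic bundle defined by the $(0,1)$-part of $\nabla^\lambda$. Let $S$ be a line bundle without sections whose degree is half that of the canonical bundle. We call $\mu$ a spectral point if $H^0(E_\mu\otimes S)\neq0$, and we prove
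\begin{equation}\label{eq:main}
\mathcal A+2i\,\mathcal V=2\pi\sum_{\mu}\left(\log\frac{\mu-\lambda_2}{\mu-\lambda_1}+\frac{\lambda_2-\lambda_1}{\mu-\lambda_1}\right),
\end{equation}
where the sum runs over the spectral points with multiplicity. For every compact CMC surface this holds modulo $4\pi^2i$ (Theorem \ref{thm:sum}), which is the ambiguity in the definition of $\mathcal V$. Our main result (Theorem \ref{thm:exact}) concerns mean convex Alexandrov embedded surfaces, with $S$ the spin bundle of the surface. For these, \eqref{eq:main} holds \emph{exactly}, with the principal branch in every term. In particular the real volume depends only on the gauge classes $[\nabla^\lambda]$. Mean convexity cannot be dropped from the exact formula, and for non-embedded surfaces which bound only mean concave domains we obtain just the congruence. Finally, Theorem \ref{thm:dpw} evaluates the holonomy and the volume for any meromorphic DPW potential with apparent singularities, without any of the three hypotheses above.

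The proofs combine several known ideas. The Wess-Zumino action was identified with a determinant of Cauchy-Riemann operators by Polyakov and Wiegmann \cite{PW}, and we vary the determinant in the manner of Quillen \cite{Q}. The relation between Szeg\H o kernels and the derivative of the theta function is due to Fay \cite{Fay} and Ben-Zvi and Biswas \cite{BZB}. The energy appears as a residue on a determinant line bundle in \cite{BHR}, and finite determinants like ours occur for Schlesinger transformations \cite{JM}. To fix the branch we use the Reilly formula of Hijazi, Montiel and Zhang \cite{HMZ} and Llarull's curvature estimate \cite{Ll}, along the path of connections used by Li, Su and Wang \cite{LSW}. To our knowledge, \eqref{eq:main} and the determination of its branch are new.

The plan is the following. Section \ref{sec:det} develops the determinant in the normalization we need. Section \ref{sec:cmc} proves \eqref{eq:main} as a congruence and checks it on spheres and tori. Section \ref{sec:alex} contains the exact formula. Section \ref{sec:dpw} treats meromorphic potentials, and Section \ref{sec:lawson} applies the results to the CMC deformations of the Lawson surfaces.

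\section{The determinant of a Cauchy-Riemann operator}\label{sec:det}

Throughout, $\Sigma$ is a compact connected Riemann surface of genus $g$, and $S$ is a holomorphic line bundle of degree $g-1$ with $H^0(S)=0$. A generic line bundle of this degree qualifies. We write $\alpha=\alpha'+\alpha''$ for the type decomposition of a 1-form and $d^2z$ for Lebesgue measure. Gauge transformations act by $(d+A).b=d+b^{-1}Ab+b^{-1}db$.

\subsection{The Szeg\H o connection}
Let $E$ be a holomorphic $\SL$-bundle with $H^0(E\otimes S)=0$. By Riemann-Roch, $H^1(E\otimes S)=0$ as well. So there is a unique kernel $\mathcal S(z,w)$, holomorphic off the diagonal, whose columns are meromorphic sections of $E\otimes S$ in $z$ with only a simple pole at $w$, of residue $\Id$. This is the Szeg\H o kernel, and $\pi^{-1}\mathcal S$ is the integral kernel of $\db^{-1}$. In a coordinate, a holomorphic frame of $S$ and a holomorphic $\SL$-frame of $E$, write
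\begin{equation}\label{eq:szego}
\mathcal S(z,w)=\frac{\Id}{z-w}-\Gamma(w)+\text{scalar}+O(z-w),\qquad\tr\Gamma=0.
\end{equation}
A change of coordinate or of the frame of $S$ leaves $\Gamma\,dz$ unchanged. Under a change of the frame of $E$ it transforms as a connection form. Hence $\nabla^S=d+\Gamma\,dz$ is a holomorphic connection on $E$, the Szeg\H o connection \cite{Fay,BZB}.

\subsection{The regularized determinant}
Let $\Gr$ be the inverse of $\db$ on $S\otimes\C^2$. Its kernel $\Gr(z,w)=\frac1{\pi(z-w)}+O(1)$ is scalar. For $a\in\Omega^{0,1}(\Sigma,\mathfrak{sl}(2,\C))$ put $T_a=\Gr a$. This operator has order $-1$, so it lies in the Schatten class $\mathcal I_3$ on every Sobolev space, and it depends continuously on $a$. Its eigenvalues $\kappa_n$ do not depend on the Sobolev space, and
\[{\det}_3(1+T_a)=\prod_n(1+\kappa_n)e^{-\kappa_n+\kappa_n^2/2}\]
vanishes if and only if $\db+a$ has a kernel on $S\otimes\C^2$. We refer to \cite{Si} for trace ideals and for the continuity and differentiability of ${\det}_3$ on $\mathcal I_3$. Using a conformal metric, define the symmetric bilinear form
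\[q(a,\tilde a)=\lim_{\varepsilon\to0}\iint_{\operatorname{dist}(z,w)>\varepsilon}\tr\big(a(z)\tilde a(w)\big)\,\Gr(z,w)\Gr(w,z)\,d^2z\,d^2w.\]
The limit exists because $(z-w)^{-2}$ has mean zero on circles. We set
\[\Xi(a)={\det}_3(1+T_a)\,e^{-q(a,a)/2}.\]
If $\Xi(a)\ne0$, we write the Szeg\H o connection of $(\underline\C^2,\db+a)$ as $d+\Gamma_a+a$, with $\Gamma_a$ of type $(1,0)$.

\begin{Pro}\label{pro:var}
Along a smooth path $a=a_s$ with $\Xi(a)\neq0$,
\[\frac d{ds}\log\Xi(a)=\frac1{2\pi i}\int_\Sigma\tr(\Gamma_a\wedge\dot a).\]
\end{Pro}
\begin{proof}
Let $\Gr_a=(\db+a)^{-1}=(1+T_a)^{-1}\Gr$. Then
\[\frac d{ds}\log{\det}_3(1+T_a)=\Tr(R\dot a),\qquad R=\Gr_a-\Gr+\Gr a\Gr=\Gr a\Gr a\Gr_a.\]
As $R$ has order $-3$, its kernel is continuous and the trace is the integral over the diagonal.

Locally $a=b^{-1}\db b$ for a smooth $\SL$-valued $b$, and $\Gr_a(z,w)=\pi^{-1}b(z)^{-1}\mathcal S(z,w)b(w)$. Expanding $b$ and using \eqref{eq:szego}, we get as $w\to z$
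\[\Gr_a(z,w)-\Gr(z,w)=-\frac1\pi\left(\Gamma_a(z)+a(z)\frac{\bar w-\bar z}{w-z}\right)+\text{scalar}+o(1).\]
The kernel of $\Gr a\Gr$ is $\int\Gr(z,u)a(u)\Gr(u,w)\,d^2u$. On a small disc $U$ centered at $z$, subtract $a(z)/(\pi^2(z-u)(u-w))$ from the integrand. The remainder is $O(|u-z|^{-1}+|u-w|^{-1})$, so its integral is continuous at $w=z$. By partial fractions,
\[\int_U\frac{d^2u}{\pi^2(z-u)(u-w)}=\frac1\pi\,\frac{\bar w-\bar z}{w-z}.\]
The direction dependent terms cancel. Since the principal value of $\int_U(u-z)^{-2}d^2u$ is zero,
\[R(z,z)=-\frac1\pi\Gamma_a(z)+\text{scalar}+\mathrm{p.v.}\!\int\Gr(z,u)a(u)\Gr(u,z)\,d^2u.\]
As $\dot a$ is trace-free, $\Tr(R\dot a)=-\frac1\pi\int\tr(\Gamma_a\dot a)\,d^2z+q(a,\dot a)$. The last term cancels the derivative of $-q(a,a)/2$.
\end{proof}

For nilpotent $a$ the term $q(a,a)$ is itself determined by the eigenvalues.

\begin{Pro}\label{pro:prod}
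Suppose that $aP=a$ and $Pa=0$ for a smooth field of projections $P$ of $\underline\C^2$. Then $\sum|\kappa_n|^2<\infty$, and for all $t\in\C$
\[\Xi(ta)=\prod_n(1+t\kappa_n)e^{-t\kappa_n}.\]
\end{Pro}
\begin{proof}
The operators $T_a=T_aP$ and $PT_a$ have the same non-zero eigenvalues, with algebraic multiplicities. The kernel of $PT_a$ is $\Gr(z,w)(P(z)-P(w))a(w)$, which is bounded. So $PT_a$ is Hilbert-Schmidt, and Weyl's inequality gives $\sum|\kappa_n|^2<\infty$. By Lidskii's theorem and $aP=a$,
\[\sum\kappa_n^2=\Tr\big((PT_a)^2\big)=\iint\tr\big(P(z)a(w)P(w)a(z)\big)\Gr(z,w)\Gr(w,z)\,d^2z\,d^2w=q(a,a).\]
Insert this into the definition of $\Xi(ta)$.
\end{proof}

\subsection{Maps into the 3-sphere}
Identify $\mathbb S^3=\SU$, with metric $-\frac12\tr$ and volume form $\mathrm{vol}=-\frac1{12}\tr(\omega\wedge\omega\wedge\omega)$, where $\omega$ is the Maurer-Cartan form. Let $f\colon\Sigma\to\mathbb S^3$ be smooth and $\alpha=f^{-1}df$. The energy and the algebraic volume of $f$ are
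\[\mathcal E(f)=\frac1{2i}\int_\Sigma\tr(\alpha'\wedge\alpha''),\qquad\mathcal V(f)=\int_BF^*\mathrm{vol}\in\R/2\pi^2\Z,\]
where $F$ extends $f$ to a compact oriented 3-manifold $B$ with $\partial B=\Sigma$. For conformal $f$ the energy equals the area. The following is the Polyakov-Wiegmann formula \cite{PW} for $\Xi$.

\begin{Pro}\label{pro:PW}
Along any smooth path of maps $f$ we have $\Xi(\alpha'')\neq0$ and
\[2\pi\frac d{ds}\log\Xi(\alpha'')=\dot{\mathcal E}+2i\dot{\mathcal V}.\]
In particular $\Xi(\alpha'')=\exp\big((\mathcal E(f)+2i\mathcal V(f))/2\pi\big)$.
\end{Pro}
\begin{proof}
The gauge $f$ trivializes $\db+\alpha''$, and the Szeg\H o connection of the trivial bundle is $d$. Hence $\Gamma_{\alpha''}=\alpha'$. With $\xi=f^{-1}\dot f$ we have $\dot\alpha=d\xi+[\alpha,\xi]$, and Stokes' theorem gives
\[\dot{\mathcal V}=-\tfrac14\int_\Sigma\tr(\xi\,\alpha\wedge\alpha)=-\tfrac14\int_\Sigma\tr(\alpha\wedge\dot\alpha).\]
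Also $\dot{\mathcal E}=\frac1{2i}\int_\Sigma\tr(\alpha'\wedge\dot\alpha''-\alpha''\wedge\dot\alpha')$. So $\dot{\mathcal E}+2i\dot{\mathcal V}=\frac1i\int_\Sigma\tr(\alpha'\wedge\dot\alpha'')$, and Proposition \ref{pro:var} applies. The last claim follows because $f$ is null-homotopic.
\end{proof}

\section{Enclosed volume of CMC surfaces in $\mathbb S^3$}\label{sec:cmc}

\subsection{The spectrum of the associated family}
We use the conventions of \cite[Theorem 1]{HHT}. Let $f\colon\Sigma\to\mathbb S^3$ be a conformal CMC immersion, possibly branched, with positive unit normal $N$. Write its mean curvature with respect to $-N$ as $h=\cot(\theta/2)$ with $0<\theta<2\pi$. Choose $\lambda_1\in\mathbb S^1$ and put $\lambda_2=e^{i\theta}\lambda_1$. Define the nilpotent $(1,0)$-form $\Phi$ by $\alpha=(\lambda_2^{-1}-\lambda_1^{-1})\Phi-(\lambda_2-\lambda_1)\Phi^*$. Then
\[\nabla^\lambda=d+(\lambda^{-1}-\lambda_1^{-1})\Phi-(\lambda-\lambda_1)\Phi^*\]
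is flat for all $\lambda\in\C^*$, and
\begin{equation}\label{eq:W}
\mathcal W=2i\int_\Sigma\tr(\Phi\wedge\Phi^*),\qquad\mathcal A=\tfrac12(1-\cos\theta)\,\mathcal W.
\end{equation}
By \emph{the arc} we mean the counterclockwise arc of the unit circle from $\lambda_1$ to $\lambda_2$. The holomorphic bundles
\[E_\lambda=(\underline\C^2,\db+t\alpha''),\qquad t=t(\lambda)=\frac{\lambda-\lambda_1}{\lambda_2-\lambda_1},\]
are defined for all $\lambda\in\C$. Note that $t(0)=\frac12(1+ih)$. The Higgs field $\Phi$ is holomorphic on $E_0$, so $\ker\Phi$ is a holomorphic line subbundle of $E_0$, also at branch points. For unbranched $f$, its dual is a square root of the canonical bundle, the \emph{spin bundle of $f$}.

\begin{Def}
The spectrum $\Spec(f,S)$ is the set of $\mu\in\C$ with $H^0(E_\mu\otimes S)\neq0$. The multiplicity $m_\mu$ is the algebraic multiplicity of $-1/t(\mu)$ as an eigenvalue of $T_{\alpha''}$.
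\end{Def}

The Sym points are not in the spectrum, since the bundle is trivial there. Proposition \ref{pro:prod} applies to $\alpha''$, with $P$ the orthogonal projection onto $\ker\Phi$. Thus the entire function $Z(\lambda)=\Xi(t\alpha'')$ satisfies
\begin{equation}\label{eq:Z}
Z(\lambda)=\prod_{\mu\in\Spec(f,S)}\frac{\mu-\lambda}{\mu-\lambda_1}\exp\frac{\lambda-\lambda_1}{\mu-\lambda_1},\qquad\sum_\mu|\mu-\lambda_1|^{-2}<\infty,
\end{equation}
where each $\mu$ is counted $m_\mu$ times.

\subsection{Enclosed volume and holonomy}

\begin{The}\label{thm:sum}
For every compact CMC surface in $\mathbb S^3$ and every $S$, the series in \eqref{eq:main} converges absolutely when principal logarithms are used, and \eqref{eq:main} holds modulo $4\pi^2i$.
\end{The}
\begin{proof}
The terms are $O(|\mu|^{-2})$. Evaluate \eqref{eq:Z} at $\lambda_2$ and apply Proposition \ref{pro:PW}.
\end{proof}

For $\lambda\in\C^*$ outside the spectrum, let $\nabla^S_\lambda$ be the Szeg\H o connection of $E_\lambda$. Then $\Psi^\lambda=\nabla^\lambda-\nabla^S_\lambda$ is a holomorphic Higgs field on $E_\lambda$, and we define
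\[\beta=\left(\frac i{2\pi}\int_\Sigma\tr(\Psi^\lambda\wedge\partial_\lambda\nabla^\lambda)\right)d\lambda.\]
This form is invariant under gauge transformations which depend holomorphically on $\lambda$. Indeed, up to conjugation these change $\partial_\lambda\nabla^\lambda$ by a $d^{\nabla^\lambda}$-exact form, while $\Psi^\lambda$ is $d^{\nabla^\lambda}$-closed.

\begin{The}\label{thm:beta}
The form $\beta$ is meromorphic on $\C$, and
\begin{equation}\label{eq:dlogZ}
d\log Z=\beta+\frac{\mathcal W}{4\pi}\big(\lambda^{-1}-\lambda_1^{-1}\big)d\lambda.
\end{equation}
In particular $\Res_\mu\beta=m_\mu$ for $\mu\neq0$, and $\Res_0\beta=m_0-\mathcal W/4\pi$. Let $c$ be a path in $\C^*\setminus\Spec(f,S)$ which is homotopic to the arc in $\C^*$. Then
\begin{equation}\label{eq:Vbeta}
\mathcal V=\tfrac14(\theta-\sin\theta)\,\mathcal W-i\pi\int_c\beta
\end{equation}
modulo $2\pi^2$, and $\Hol(\mathcal D,\gamma)=\exp(-\int_c\beta)$.
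\end{The}
\begin{proof}
In Proposition \ref{pro:var} we have $\Gamma_{t\alpha''}=(\lambda^{-1}-\lambda_1^{-1})\Phi-\Psi^\lambda$ and $\partial_\lambda(t\alpha'')=-\Phi^*$. Together with \eqref{eq:W} this gives \eqref{eq:dlogZ}. Integration yields
\begin{equation}\label{eq:intZ}
2\pi\int_cd\log Z=2\pi\int_c\beta+\tfrac12\mathcal W\,(i\theta+1-e^{i\theta})=\mathcal A+2\pi\int_c\beta+\tfrac i2(\theta-\sin\theta)\,\mathcal W.
\end{equation}
The left side is $\mathcal A+2i\mathcal V$ modulo $4\pi^2i$, which proves \eqref{eq:Vbeta}. The last claim follows from \eqref{eq:HHT}.
\end{proof}

\subsection{Examples}

\begin{Exa}\label{exa:sphere}
For a round sphere, $E_\lambda$ is trivial for $\lambda\ne0$ and carries no non-zero Higgs field. So $\beta=0$, and since $\mathcal W=4\pi$ the spectrum is the simple point $0$. Formula \eqref{eq:main} reads $\mathcal A+2i\mathcal V=2\pi(i\theta+1-e^{i\theta})$. These are the correct values for a ball of radius $\theta/2$. The principal logarithm of $e^{i\theta}$ is $i\theta$ precisely when $\theta\le\pi$, that is, when the ball is mean convex.
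\end{Exa}

\begin{Exa}
Consider the homogeneous torus with radii $r^2+s^2=1$ on $\C/(r\Z+is\Z)$, as in \cite[Example 3]{HHT}. Here $\lambda_1=1$ and $\lambda_2=(r+is)^2/(r-is)^2$. Let $S$ be the spin bundle which is antiperiodic in both directions. A diagonal gauge turns the operator on $E_\lambda\otimes S$ into $\db+C(\lambda)d\bar z$ on periodic functions, where $C$ is constant in $z$ and has eigenvalues $\pm\pi\sqrt\lambda(r-is)/2rs$. By Fourier decomposition there is one spectral point $4w^2/(r-is)^2$ for each $w\in r\Z+is\Z$. In terms of the Weierstrass $\sigma$-function and the half periods $w_{1,2}=\frac12(r\mp is)$, the sum in \eqref{eq:main} is
\[\log\frac{\sigma(w_2)^2}{\sigma(w_1)^2}-\frac{w_2^2-w_1^2}{w_1}\,\frac{\sigma'(w_1)}{\sigma(w_1)}\equiv2\pi rs+2\pi is^2\pmod{2\pi i},\]
by Legendre's relation. This agrees with $\mathcal A=4\pi^2rs$ and $\mathcal V=2\pi^2s^2$. For $s\le r$ the enclosed solid torus is mean convex. Its $k$-fold cover has volume $2\pi^2ks^2$, which a congruence cannot determine.
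\end{Exa}

\section{Alexandrov embedded surfaces}\label{sec:alex}

\begin{Def}
A CMC immersion $f$ is mean convex Alexandrov embedded if $h\geq0$ and $f$ extends to an orientation preserving immersion $F\colon B\to\mathbb S^3$ of a compact connected oriented 3-manifold with $\partial B=\Sigma$. Its enclosed volume is the real number $\mathcal V=\Vol(B)$, measured in the pulled back metric.
\end{Def}

Thus $N$ is the outer normal and $\theta\le\pi$. Every embedded CMC surface is of this type for one of its orientations. In this section $c$ denotes the chord from $\lambda_1$ to $\lambda_2$. In the minimal case $\theta=\pi$ we let $c$ avoid $\lambda=0$ by a small half circle on the side of the arc, which is the side $\Im t<0$.

\begin{The}\label{thm:exact}
Let $f$ be a mean convex Alexandrov embedded CMC surface and let $S$ be its spin bundle. Then $H^0(S)=0$, and the following hold.
\begin{enumerate}
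\item The only spectral point in the rectangle $0\le\Re t\le1$, $|\Im t|\le h/2$ is $\mu=0$, and $m_0=1$.
\item Formula \eqref{eq:main} holds exactly, with $\mathcal V=\Vol(B)$ and $\Im\log\in(-\pi,\pi]$ in every term.
\item $\mathcal W=4\pi(1-\Res_0\beta)$, and \eqref{eq:Vbeta} holds exactly along $c$.
\end{enumerate}
\end{The}

The proof occupies Sections \ref{sec:reilly} to \ref{sec:wind}. We factor $\db+a$ through a quadratic form on $B$. This form has positive real part along a suitable loop of operators, and so the determinant cannot wind along that loop.

\subsection{The Reilly formula}\label{sec:reilly}
Write $\alpha=F^{-1}dF$ on all of $B$. The spinor bundle of $B$ is $\Delta=\underline\C^2$, with Clifford multiplication $\rho(X)=\alpha(X)$ and connection $d+\frac12\alpha$. For a positive orthonormal frame $e_1,e_2,e_3$, the matrices $q_j=\alpha(e_j)$ satisfy the quaternion relations, with $q_1q_2=q_3$. Twist $\Delta$ by a smooth $\SU$-connection $d+A$ with curvature $F_A$. Let $\nabla$ and $D_A$ be the resulting connection and Dirac operator on $\Delta\otimes\C^2$. The Lichnerowicz formula reads
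\[D_A^2=\nabla^*\nabla+R_A,\qquad R_A=\tfrac32+\sum_{j<k}q_jq_k\otimes F_A(e_j,e_k).\]
Along $\Sigma$ take $e_3=N$, and split $\Delta=\Delta^+\oplus\Delta^-$ with $\Delta^\pm=\ker(q_3\pm i)$. The connection $\nabla^\Sigma_X=\nabla_X-\frac12\rho(N)\rho(\nabla_XN)$ preserves the splitting. The twisted Dirac operator of $\Sigma$,
\begin{equation}\label{eq:DSigma}
D_\Sigma=\sum_{j=1,2}\rho(N)\rho(e_j)\nabla^\Sigma_{e_j}=\nabla_N+\rho(N)D_A+h,
\end{equation}
is self-adjoint and exchanges the two summands. Integration by parts gives, as in \cite{HMZ},
\begin{equation}\label{eq:reilly}
\int_B|D_A\psi|^2+\int_\Sigma\langle D_\Sigma\psi,\psi\rangle=\int_B\big(|\nabla\psi|^2+\langle R_A\psi,\psi\rangle\big)+\int_\Sigma h|\psi|^2.
\end{equation}

On $\Delta^+$ we have $q_2=iq_1$, so there $D_\Sigma=\rho(e_2)(\nabla^\Sigma_{e_1}+i\nabla^\Sigma_{e_2})$. Give $\Delta^+$ the holomorphic structure of the untwisted connection $\nabla^\Sigma$. For any $a$, let $\dd_a$ be the operator $\db+a$ on $\Delta^+\otimes\C^2$, followed by evaluation on $e_1+ie_2$ and by $\rho(e_2)$. The last two steps form a fixed bundle isomorphism onto $\Delta^-\otimes\C^2$. If $a=A''$, the $(0,1)$-part of $A$ along $\Sigma$, then the two components of $D_\Sigma$ are $\dd_a$ and $\dd_a^*$.

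For $t=x+iy$ abbreviate $\dd_t=\dd_{t\alpha''}$. Then
\[\dd_t=\dd_x+yJ,\qquad J=iq_2\otimes(q_1+iq_2).\]
Let $\psi_0$ be a non-zero constant section of $\Lambda^2\C^2\subset\Delta\otimes\C^2$. At a point of $\Sigma$ choose a unit vector $s^+\in\Delta^+$ and put $s^-=q_1s^+$. Up to a common factor, $\psi_0^+=s^+\otimes s^-$ and $\psi_0^-=-s^-\otimes s^+$. The quaternion relations give $J(s^+\otimes s^+)=0$ and $J(s^+\otimes s^-)=2s^-\otimes s^+$. Hence
\begin{equation}\label{eq:J}
|J|=2,\qquad J\psi_0^+=-2\psi_0^-,\qquad J^*\psi_0^-=-2\psi_0^+.
\end{equation}
For $A=\frac12\alpha$ the section $\psi_0$ is parallel, so $D_\Sigma\psi_0=h\psi_0$ by \eqref{eq:DSigma}. At $t_0=t(0)=\frac12(1+ih)$ we therefore get
\begin{equation}\label{eq:kernel}
\dd_{t_0}\psi_0^+=0,\qquad\dd_{t_0}^*\psi_0^-=0.
\end{equation}
Since $\Delta^-=\ker\Phi$, the section $\psi_0^+$ is a holomorphic trivialization of $\Delta^+\otimes\ker\Phi$. Thus $\Delta^+$ is the spin bundle $S$.

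\subsection{A factorization}
Let $\mathcal H=H^1(B,\Delta\otimes\C^2)$, and consider
\[P_A^\pm\colon\mathcal H\to L^2(B)\oplus H^{1/2}(\Sigma,\Delta^\pm\otimes\C^2),\qquad\psi\mapsto(D_A\psi,\psi^\pm|_\Sigma).\]

\begin{Lem}\label{lem:P}
The maps $P^\pm_A$ are isomorphisms for every $A$.
\end{Lem}
\begin{proof}
The symbol of $D_\Sigma$ exchanges $\Delta^+$ and $\Delta^-$. So $\psi^+=0$ and $\psi^-=0$ are elliptic boundary conditions \cite[Theorem 7.20]{BB}. By Green's formula
\[\int_B\langle D_A\psi,\chi\rangle-\langle\psi,D_A\chi\rangle=\int_\Sigma\langle\rho(N)\psi,\chi\rangle\]
they are adjoint to each other. Hence $D_A$ is Fredholm under either condition, and its cokernel is the kernel under the other \cite[Sections 7 and 8]{BB}. If $D_A\psi=0$, Green's formula gives $\int_\Sigma|\psi^+|^2=\int_\Sigma|\psi^-|^2$. Under either condition this forces $\psi|_\Sigma=0$, and then $\psi=0$ by unique continuation \cite[Chapter 8]{BW}. So both problems are uniquely solvable. As the trace map is onto $H^{1/2}$, the lemma follows.
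\end{proof}

For arbitrary $A$ and $a$, not necessarily related, define a bounded form on $\mathcal H$ by
\[Q_{A,a}(\psi,\chi)=\int_B\langle D_A\psi,D_A\chi\rangle+2\int_\Sigma\langle\dd_a\psi^+,\chi^-\rangle,\]
using the pairing of $H^{-1/2}$ with $H^{1/2}$. As an operator from $\mathcal H$ to its antidual,
\begin{equation}\label{eq:factor}
Q_{A,a}=(P_A^-)^*\circ(1\oplus2\dd_a)\circ P_A^+.
\end{equation}
By Rellich's theorem, the differences $P_A^\pm-P_0^\pm$, $\dd_a-\dd_0$ and $Q_{A,a}-Q_{0,0}$ are compact.

Call $Q$ \emph{positive} if $\Re Q(\psi,\psi)>0$ for all $\psi\neq0$. By \eqref{eq:reilly}, $\Re Q_{A,a}(\psi,\psi)$ differs from $\|\psi\|_{H^1}^2$ by a compact form. So a positive $Q_{A,a}$ is coercive. By the Lax-Milgram theorem it is then invertible, and by \eqref{eq:factor} so is $\dd_a$.

If $A$ is flat then $R_A=\frac32$, and \eqref{eq:reilly} shows that $Q_{A,A''}$ is positive. Taking $A=0$ proves $H^0(S)=0$, as in \cite{HMZ}.

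\subsection{Positivity along the chord}
For $t=x+iy$ put $Q_t=Q_{x\alpha,\,t\alpha''}$.

\begin{Lem}\label{lem:pos}
On the rectangle $0\le x\le1$, $|y|\le h/2$ we have $\Re Q_t(\psi,\psi)\geq0$. Equality with $\psi\neq0$ occurs only for $t=t_0$ and $\psi\in\C\psi_0$. If $h=0$, then $Q_t$ is also positive for all $t$ close to $\frac12$ with $y<0$.
\end{Lem}
\begin{proof}
The curvature of $d+x\alpha$ is $-x(1-x)\,\alpha\wedge\alpha$, so $R_{x\alpha}=\frac32-2x(1-x)\sum_kq_k\otimes q_k$. The sum acts by $3$ on $\Lambda^2\C^2$ and by $-1$ on symmetric tensors. The eigenvalues of $R_{x\alpha}$ are therefore
\[\tfrac32(1-2x)^2\quad\text{on }\C\psi_0,\qquad\tfrac32+2x(1-x)\quad\text{on }\psi_0^\perp.\]
By \eqref{eq:reilly},
\[\Re Q_t(\psi,\psi)=\int_B\big(|\nabla\psi|^2+\langle R_{x\alpha}\psi,\psi\rangle\big)+\int_\Sigma\big(h|\psi|^2+2y\Re\langle J\psi^+,\psi^-\rangle\big).\]
By \eqref{eq:J} the boundary integrand is at least $(h-2|y|)|\psi|^2$. So both integrals are non-negative on the rectangle. If the first vanishes and $\psi\ne0$, then $x=\frac12$ and $\psi$ is a constant multiple of $\psi_0$. The second then equals $(h-2y)\int_\Sigma|\psi|^2$, which vanishes only for $t=t_0$.

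Let $h=0$. Suppose there are $t_n\to\frac12$ with $y_n<0$, and unit vectors $\psi_n\in\mathcal H$ with $\Re Q_{t_n}(\psi_n,\psi_n)\le0$. The boundary integrals tend to zero, hence so do the integrals over $B$. By Rellich's theorem a subsequence converges in $L^2$, and then in $\mathcal H$, to a non-zero multiple of $\psi_0$. By \eqref{eq:J}, $\Re\int_\Sigma\langle J\psi_n^+,\psi_n^-\rangle<0$ for large $n$. Then $\Re Q_{t_n}(\psi_n,\psi_n)>0$, a contradiction.
\end{proof}

We can now prove part (1). By Lemma \ref{lem:pos}, $\dd_t$ is invertible on the rectangle except at $t_0$. If $\dd_{t_0}u=0$, choose $\psi$ with $P^+_{\alpha/2}\psi=(0,u)$. Then $Q_{t_0}(\psi,\psi)=0$, so $u\in\C\psi_0^+$. By \eqref{eq:J} and \eqref{eq:kernel}, $(\partial_t\dd_t)\psi_0^+=2i\psi_0^-$ is a non-zero vector orthogonal to the image of $\dd_{t_0}$. So the eigenvector $\psi_0^+$ of $T_{\alpha''}$ starts no Jordan chain, and $m_0=1$.

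\subsection{The winding number}\label{sec:wind}
Since $B$ has the homotopy type of a 2-complex, there is a smooth homotopy $F_s\colon B\to\SU$ from $F_0\equiv\Id$ to $F_1=F$. Put $A_s=F_s^{-1}dF_s$. Consider the following loop of pairs $(A,a)$. First follow $(A_s,A_s'')$ from $s=0$ to $s=1$. Then return to $(0,0)$ through $(x\alpha,t\alpha'')$, following $c$ backwards. The form $Q_{A,a}$ is positive on the first part because $A_s$ is flat, and on the second part by Lemma \ref{lem:pos}.

\begin{Lem}\label{lem:wind}
The function $\Xi(a)$ has winding number zero along this loop.
\end{Lem}
\begin{proof}
By \eqref{eq:factor}, $1\oplus2\dd_a=((P^-_A)^*)^{-1}\,Q_{A,a}\,(P_A^+)^{-1}$. On the right side, first deform $Q_{A,a}$ linearly to $Q_{0,0}$. The operators stay invertible because coercive forms make up a convex set. Then deform $A$ linearly to $0$ in the two outer factors, which stay invertible by Lemma \ref{lem:P}. At all times the product differs from $1\oplus2\dd_0$ by a compact operator. Composing with $(1\oplus2\dd_0)^{-1}$, we see that the loop $1+(0\oplus T_a)$ on $L^2\oplus H^{1/2}$ bounds a continuous disc of invertible operators $1+K$ with $K$ compact.

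Let $\Pi_n$ be orthogonal projections of finite rank which converge strongly to $1$. Then $\Pi_nK\Pi_n\to K$ in norm uniformly on the disc, and in $\mathcal I_3$ uniformly on its boundary. For large $n$, the function ${\det}_3(1+\Pi_nK\Pi_n)$ is thus continuous and nowhere zero on the disc, so it does not wind along the boundary. Neither does its uniform limit ${\det}_3(1+T_a)$. The factor $e^{-q(a,a)/2}$ has a continuous logarithm.
\end{proof}

The function $s\mapsto\int_BF_s^*\mathrm{vol}$ is a real lift of the algebraic volume which runs from $0$ to $\Vol(B)$. By Proposition \ref{pro:PW}, $2\pi\log\Xi$ increases by $\mathcal A+2i\Vol(B)$ along the first part of the loop. Lemma \ref{lem:wind} gives
\begin{equation}\label{eq:exact}
2\pi\int_cd\log Z=\mathcal A+2i\Vol(B).
\end{equation}
Together with \eqref{eq:intZ} and $m_0=1$, this proves part (3).

For part (2), integrate the logarithmic derivative of \eqref{eq:Z} term by term. Along the chord, $(\mu-\lambda)/(\mu-\lambda_1)$ moves on a straight segment which starts at $1$. If $\mu$ is not on the chord, the segment avoids $0$, so the logarithm ends at its principal value. In the minimal case the small half circle matters only for $\mu=0$. That factor is $1-2t$, which passes above the origin, so its logarithm ends at $i\pi$. This completes the proof of Theorem \ref{thm:exact}.\qed

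\subsection{Gauge invariance}

\begin{Cor}
Let $f,\tilde f\colon\Sigma\to\mathbb S^3$ be mean convex Alexandrov embedded CMC surfaces with the same Sym points. If $\nabla^\lambda$ and $\tilde\nabla^\lambda$ are gauge equivalent for each $\lambda\in\C^*$, then $f$ and $\tilde f$ enclose the same volume.
\end{Cor}
\begin{proof}
For $g=0$ see Example \ref{exa:sphere}. Let $g\ge1$. The parallel homomorphisms from $\nabla^\lambda$ to $\tilde\nabla^\lambda$ form the kernel of an operator $(\db^\lambda,\lambda\partial^\lambda)$, which is polynomial in $\lambda$ and has an elliptic first component. Locally in $\lambda\in\C$, this is the kernel of a holomorphic family of linear maps on a finite dimensional space. Hence near a generic $\lambda$ the gauge equivalences can be chosen holomorphically. Likewise, near $\lambda=0$ there is a holomorphic family $u(\lambda)$ in the kernel, and after dividing by a power of $\lambda$ we have $u(0)\neq0$.

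The map $u(0)\colon E_0\to\tilde E_0$ is holomorphic and intertwines the Higgs fields. If it is invertible, it identifies their kernels, so $S\cong\tilde S$. Otherwise its determinant vanishes identically. Its kernel and image then lie in the only invariant lines, $\ker\Phi$ and $\ker\tilde\Phi$, and it induces a non-zero map $S\to\tilde S^{-1}$. This forces $g=1$ and again $S\cong\tilde S$.

By gauge invariance and analytic continuation, $\beta=\tilde\beta$. Now apply Theorem \ref{thm:exact}(3).
\end{proof}

\section{Meromorphic potentials}\label{sec:dpw}

\subsection{Potentials and regularizing gauges}
Let $f$ be any compact CMC surface obtained from a DPW potential $\eta=\sum_{k\geq-1}\eta_k\lambda^k$, $|\lambda|\le1$, with apparent singularities $p_1,\dots,p_n$; see \cite[Section 4]{HHT}. Put $\Sigma^*=\Sigma\setminus\{p_1,\dots,p_n\}$. We use only the following output of the construction. There are $\SL$-valued gauges $\mathcal G$ on $\Sigma^*$ and $G_j$ near $p_j$, all holomorphic in $\lambda$ on the closed unit disc, such that
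\[\nabla^\lambda.\mathcal G=d+\eta,\qquad G_j\text{ is meromorphic in }z,\qquad\mathcal GG_j\text{ is smooth at }p_j.\]
Here $z$ is a coordinate centered at $p_j$. The gauge $\mathcal G$ is the unitary Iwasawa factor at $\lambda_1$ times the positive factor. We allow $\mathcal G$ and $G_j$ to be defined only up to sign. The pole order $k_j$ of $G_j$ for generic $\lambda$ then lies in $\frac12\Z$, and $z^{k_j}G_j$ is holomorphic.

\begin{Lem}\label{lem:N}
There is an $\SL$-valued $N_j(z,\lambda)$, holomorphic in $z$ and meromorphic in $\lambda$, such that $G_j^{-1}N_j\diag(z^{-k_j},z^{k_j})$ is holomorphic at $p_j$ for generic $\lambda$.
\end{Lem}
\begin{proof}
Multiply $G_j$ on the right by a constant so that its first column is $z^{-k_j}v_j$ with $v_j(0,\cdot)\not\equiv0$. Complete $v_j$ to $N_j=(v_j,v_j')$ with determinant $1$. Since $\det G_j=1$, the second column of $G_j$ is $bz^{-k_j}v_j+z^{k_j}v_j'$ with $b$ holomorphic in $z$. So $G_j$ and $N_j\diag(z^{-k_j},z^{k_j})$ differ by a holomorphic unipotent factor on the right.
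\end{proof}

Fix any $N_j$ as in the lemma, with first column $v_j$. Let $L$ be the line bundle which on $\Sigma^*$ is $S$ twisted by the sign monodromy of $\mathcal G$, and whose frame at $p_j$ is $z^{-k_j}$ times a frame of $S$. For integral $k_j$ this is $S(\sum k_jp_j)$. For generic $\lambda$, the gauge $\mathcal G^{-1}$ identifies $E_\lambda\otimes S$ with the sheaf of sections $\sigma$ of $L\otimes\C^2$ on which the functionals
\[\ell_{j,m}(\sigma)=\Res_{p_j}z^{-m}\det(v_j,\sigma)\,dz,\qquad1\le m\le2k_j,\]
vanish. Here $\sigma$ is written in a fixed frame of $L$ at $p_j$. Since $E_\lambda\otimes S$ has no cohomology for generic $\lambda$, the long exact sequence shows that $H^1(L)=0$. It also shows that, for a basis $\sigma_a$ of $H^0(L)\otimes\C^2$, the matrix
\[M_{ba}(\lambda)=\ell_b(\sigma_a),\qquad b=(j,m),\]
is square of size $2\sum k_j$ and generically invertible. We put $\tau(\lambda)=\det M(\lambda)$.

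\subsection{Enclosed volume in terms of residues}

\begin{The}\label{thm:dpw}
For every meromorphic DPW potential with apparent singularities,
\begin{equation}\label{eq:dpw}
\beta=d\log\tau-\sum_{j=1}^n\Res_{p_j}\tr\left(\eta\,\frac{\partial N_j}{\partial\lambda}N_j^{-1}\right)d\lambda.
\end{equation}
Inserted into Theorem \ref{thm:beta}, this gives $\Hol(\mathcal D,\gamma)$, and $\mathcal V$ modulo $2\pi^2$. For mean convex Alexandrov embedded surfaces, with $S$ and $c$ as in Theorem \ref{thm:exact}, it gives $\mathcal V$ exactly.
\end{The}
\begin{proof}
Both sides of \eqref{eq:dpw} are meromorphic, so we may work near a generic $\lambda$ and assume $G_j=N_j\diag(z^{-k_j},z^{k_j})$. A dot denotes $\partial_\lambda$. The matrix $X_j=\dot G_jG_j^{-1}=\dot N_jN_j^{-1}$ is trace-free and holomorphic at $p_j$. Write $\nabla^S_\lambda.\mathcal G=d+\eta^S$ and $\xi=\mathcal G^{-1}\dot{\mathcal G}$.

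We first localize $\beta$. We have $\mathcal G^{-1}\Psi^\lambda\mathcal G=\eta-\eta^S$ and $\mathcal G^{-1}\dot\nabla^\lambda\mathcal G=\dot\eta-d\xi-[\eta,\xi]$. As $\eta$ and $\eta^S$ are holomorphic 1-forms on $\Sigma^*$,
\[\tr(\Psi^\lambda\wedge\dot\nabla^\lambda)=d\tr\big((\eta-\eta^S)\xi\big).\]
Near $p_j$ the gauge $\tilde{\mathcal G}=\mathcal GG_j$ is smooth, and $\xi=G_j\tilde{\mathcal G}^{-1}\dot{\tilde{\mathcal G}}G_j^{-1}-X_j$. The first summand contributes a smooth form to the trace. Stokes' theorem on the complement of shrinking discs gives
\begin{equation}\label{eq:local}
\beta=-\sum_j\Res_{p_j}\tr\big((\eta-\eta^S)X_j\big)\,d\lambda.
\end{equation}

It remains to compute the contribution of $\eta^S$. Fix $j$. Since $H^1(L)=0$, for $w$ near $p_j$ there is a meromorphic section $k(\cdot,w)$ of $L$ whose only pole is a simple one at $w$, of residue $1$, and which depends holomorphically on $w$. For $w\neq p_j$ and $e\in\C^2$, the section
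\[k(z,w)e-\sum_{a,b}\sigma_a(z)(M^{-1})_{ab}\,\ell_b\big(k(\cdot,w)e\big)\]
is annihilated by all $\ell_b$. So it is the Szeg\H o kernel applied to $e$. By \eqref{eq:szego}, and because $X_j$ is trace-free,
\[\tr(\eta^SX_j)(w)=\sum_{a,b}(M^{-1})_{ab}\,\ell_b\big(k(\cdot,w)X_j(w)\sigma_a(w)\big)\,dw.\]
Integrate over a small circle around $p_j$. By Cauchy's formula, $\frac1{2\pi i}\oint k(z,w)X_j(w)\sigma_a(w)\,dw$ equals $-X_j(z)\sigma_a(z)$ for $z$ inside the circle, and vanishes for $z$ outside. Only the functionals $\ell_b$ at $p_j$ contribute. For these, $\dot v_j=X_jv_j$ and $\tr X_j=0$ give $-\ell_b(X_j\sigma_a)=\dot M_{ba}$. Summing over $j$,
\[\sum_j\Res_{p_j}\tr(\eta^SX_j)=\tr(M^{-1}\dot M)=\dot\tau/\tau.\]
With \eqref{eq:local} this proves \eqref{eq:dpw}.
\end{proof}

\begin{Rem}
In the situation of \cite[Theorem 3]{HHT}, the $N_j$ do not depend on $z$, and $\eta^{\lambda_2}=\eta^{\lambda_1}.C$ for a constant $C\in\SL$. By \cite[Lemma 3]{HHT}, $Cv_j(\lambda_2)=a_jv_j(\lambda_1)$ for some numbers $a_j$. Hence $\tau(\lambda_2)=\tau(\lambda_1)\prod_ja_j^{2k_j}$, and \eqref{eq:dpw} reproduces that theorem, including its boundary term $-\sum2k_j\log a_j$.
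\end{Rem}

\section{Enclosed volume for Lawson-type CMC surfaces}\label{sec:lawson}

We apply the results to the surfaces $f_{g,\varphi}$ of \cite{CHHT}, in the normalization of \cite[Section 5.1]{HHT}. The surfaces for $\varphi$ and $\frac\pi2-\varphi$ are congruent, so we fix $\varphi\in(0,\frac\pi4]$ and take $g$ large. Let $(p_1,\dots,p_4)=(e^{i\varphi},-e^{-i\varphi},-e^{i\varphi},e^{-i\varphi})$, and let $\varpi\colon\Sigma\to\C P^1$ be the covering
\[y^{g+1}=\frac{(z-p_1)(z-p_3)}{(z-p_2)(z-p_4)}.\]
The potential is the pull-back of
\[\eta=\frac1{2g+2}\sum_{j=1}^4C_jA_1C_j^{-1}\frac{dz}{z-p_j},\qquad A_1=\begin{pmatrix}x_1&x_2+ix_3\\x_2-ix_3&-x_1\end{pmatrix},\]
where $C_1=\Id$, $C_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $C_3=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$ and $C_4=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$. The functions $x_j(\lambda)$ satisfy $x_1^2+x_2^2+x_3^2=1$. They have simple poles at $0$, with residues proportional to $(i,-\sin\varphi,-\cos\varphi)$. The surface is embedded, and its Sym points are $e^{\mp i\theta/2}$ with $\theta\le\pi$. So Theorem \ref{thm:exact} applies.

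Use the coordinate $w$ with $w^{g+1}=z-p_j$. The regularizing gauges of \cite[Section 5.2]{HHT} show that $k_j=\frac12$, and that in Lemma \ref{lem:N} we may take
\[N_j=C_j\begin{pmatrix}\zeta&-1\\1&0\end{pmatrix},\qquad\zeta=\frac{x_2+ix_3}{1-x_1}.\]
Because $k_j$ is not an integer, the computation in \cite{HHT} passes to a double cover, where the holonomy gives $\mathcal V$ modulo $\pi^2$. We can stay on $\Sigma$.

\begin{The}\label{thm:lawson}
With $c$ as in Theorem \ref{thm:exact}, the enclosed volume of $f_{g,\varphi}$ is exactly
\[\mathcal V=\tfrac14(\theta-\sin\theta)\,\mathcal W+i\pi\int_c\Big(2(x_2-ix_3)\,d\zeta-d\log\big(\zeta^4-2\zeta^2\cos2\varphi+1\big)\Big).\]
\end{The}
\begin{proof}
We first determine $L$. The form $\eta_{-1}$ is a nowhere vanishing nilpotent section of $\mathcal O(2)\otimes\mathfrak{sl}(2,\C)$ on $\C P^1$, so its kernel is $\mathcal O(-1)$. From $A_1v_1=v_1$ we see that this kernel is spanned at $p_j$ by $v_j|_{\lambda=0}$. So if $e$ is a local frame of $\varpi^*\ker\eta_{-1}$, then $G_j^{-1}e$ at $\lambda=0$ is $w^{1/2}$ times a non-vanishing holomorphic vector. Thus $w^{-1/2}e$ corresponds to a frame of $\ker\Phi=S^{-1}$, and $L=\varpi^*\mathcal O(1)$.

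The space $H^0(L)$ has dimension $\sum k_j=2$, so it is spanned by $1$ and $z$. Up to a constant, $\tau$ is the determinant with rows $(v_j^T,p_jv_j^T)$. The $v_j$ are constant multiples of $(\zeta,1)$, $(-1,\zeta)$, $(\zeta,-1)$ and $(1,\zeta)$. Adding and subtracting rows $1,3$ and rows $2,4$ gives
\[\tau=\mathrm{const}\cdot(\zeta^2-e^{2i\varphi})(\zeta^2-e^{-2i\varphi}).\]
Finally, $\varpi^*\eta$ has residue $\frac12C_jA_1C_j^{-1}$ over $p_j$, and $\dot N_1N_1^{-1}=\left(\begin{smallmatrix}0&\dot\zeta\\0&0\end{smallmatrix}\right)$. So each of the four residues in \eqref{eq:dpw} equals $\frac12(x_2-ix_3)\dot\zeta$. Now apply Theorem \ref{thm:dpw}.
\end{proof}

\begin{Rem}
In the limit $g\to\infty$ one has $\theta=\pi$ and $\mathcal W=8\pi$. With $u=(i+\lambda)/(i-\lambda)$, the limiting data of \cite[Section 5.1]{HHT} are $\zeta=e^{-i\varphi}u$ and $x_1=(u^2+1)/(u^2-1)$. Hence
\[\beta=d\log\frac{u^2-e^{4i\varphi}}{u^2-1}.\]
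The path $c$ is the positive $u$-axis, passing below $u=1$, and $\int_c\beta=-4i\varphi$. This gives $\mathcal V=2\pi^2-4\pi\varphi$, the leading term of \cite[Theorem 5]{HHT}, without the geometric argument used there to select the branch.
\end{Rem}

\end{document}
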